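\documentclass{amsart}
\usepackage{amssymb,enumerate,booktabs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of Norbury's theorem on the Theta class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14D23}

\begin{abstract}
Norbury's classes $\Theta_{g,n}\in H^*(\M_{g,n},\Q)$ obey four axioms. His theorem says that the axioms have a solution, force $\Theta_{1,1}=3\psi_1$, and determine all tautological intersection numbers. We give a proof that can be checked by hand. The value of $\Theta_{1,1}$, previously obtained by computer from the cohomology of $\M_3$ and $\M_4$, follows from ten scalar equations supplied by Pixton's relations.
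\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $2g-2+n>0$, write $\M_{g,n}$ for the moduli stack of stable $n$-pointed curves of genus $g$, $\psi_i$ for its cotangent line classes, and $RH^d(\M_{g,n})\subset H^{2d}(\M_{g,n},\Q)$ for its tautological classes. We denote by $\pi$ any map that forgets final marked points, and by
\[
\phi_{\irr}:\M_{g-1,n+2}\to\M_{g,n},\qquad
\phi_{h,I}:\M_{h,|I|+1}\times\M_{g-h,|J|+1}\to\M_{g,n}
\]
the gluing maps, where $I\sqcup J=\{1,\dots,n\}$. More generally, a stable graph $\Gamma$ has a gluing map $\phi_\Gamma:\prod_v\M_{g(v),n(v)}\to\M_{g,n}$.

Norbury \cite{Nor} introduced the following axioms for a collection of classes $\Theta_{g,n}\in H^*(\M_{g,n},\Q)$:
\begin{enumerate}[(i)]
\item each $\Theta_{g,n}$ is homogeneous;
\item $\phi_{\irr}^*\Theta_{g,n}=\Theta_{g-1,n+2}$ and $\phi_{h,I}^*\Theta_{g,n}=\Theta_{h,|I|+1}\otimes\Theta_{g-h,|J|+1}$;
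\item $\Theta_{g,n+1}=\psi_{n+1}\cdot\pi^*\Theta_{g,n}$;
\item $\Theta_{1,1}\neq0$.
\end{enumerate}
We give a new proof of his main result.

\begin{theorem}[Norbury]\label{main}
Axioms {\rm(i)--(iv)} have a solution, and every solution has the following properties.
\begin{enumerate}[\rm(I)]
\item $\Theta_{g,n}$ lies in $H^{4g-4+2n}(\M_{g,n},\Q)$.
\item All $\Theta_{0,n}$ vanish, and $\phi_\Gamma^*\Theta_{g,n}=0$ whenever $\Gamma$ has a vertex of genus $0$.
\item $\Theta_{g,n}$ is invariant under permutations of the marked points.
\item $\Theta_{1,1}=3\psi_1$.
\item The numbers $\int_{\M_{g,n}}\Theta_{g,n}\,\eta$, for $\eta\in RH^{g-1}(\M_{g,n})$, are determined by {\rm(i)--(iii)} and {\rm(IV)}.
\end{enumerate}
\end{theorem}

The main change is in the proof of the rigidity statement (IV). In \cite{Nor} one sets $\Theta_{1,1}=\lambda\psi_1$ and tries to build the classes in genus $2$, $3$ and $4$. This needs the cohomology of $\M_3$, $\M_{3,2}$ and $\M_4$, and computer calculations with admcycles which include $31$ equations in $32$ unknowns. Here we consider only intersection numbers, so no cohomology group has to be known. Proposition~\ref{equations} turns Pixton's relations into equations for these numbers. We use one equation in genus $2$, two in genus $3$ and four in genus $4$ to obtain
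\[
\lambda^2(\lambda-3)(\lambda+17)=0.
\]
Three equations in genus $5$, read modulo $19$, exclude $\lambda=-17$. Some arithmetic remains, and it is written out in Appendix~\ref{calc}. We do not use the genus $3$ constraint on $\lambda$ reported in \cite{Nor}, which appears to be incorrect; see Remark~\ref{genus3}.

For existence we use the dual of Norbury's vector bundle, but take the average of its Euler class over Chiodo's \'etale cover of square roots. This removes the ramification factors from the gluing axiom. We also find $\Theta_{1,1}$ directly, without orbifold Grothendieck--Riemann--Roch. The proofs of (I)--(III) and (V) are condensed versions of Norbury's.

Three published theorems are used, and each is stated where it is needed: Chiodo's on roots of line bundles \cite{ChiSta,ChiTow}, that of Pandharipande, Pixton and Zvonkine on Pixton's relations \cite{PPZ}, and that of Faber and Pandharipande on $\kappa$ classes \cite{FP}. None of them concerns $\Theta_{g,n}$, and the last plays the same role here as in \cite{Nor}.

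The idea of pairing $\Theta_{g,n}$ with Pixton's relations is due to Norbury, who used it with $\lambda=3$ to support his conjecture on the Br\'ezin--Gross--Witten tau function \cite[\S\S5--6]{Nor}. Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} proved that conjecture, extended the construction to $r$th roots, and proved the formula for $\Theta_{g,n}$ in $\kappa$ classes proposed in \cite{KN}; see also \cite{GJ}. Those results concern the particular solution built from spin curves. We know of no other proof of (IV) for an arbitrary solution.

\section{Existence}\label{existence}

A \emph{$2$-stable curve} is a stable pointed curve with a stack structure at every node, locally $[\{xy=s\}/\pm1]$, and at no other point. Its dualising sheaf $\omega$ is pulled back from the coarse curve. We use the following facts from \cite[\S2.1 and Theorem 2.2.1]{ChiTow}. The $2$-stable curves form a smooth proper Deligne--Mumford stack $\M_{g,n}(2)$ with the same coarse space as $\M_{g,n}$, hence the same rational cohomology. The line bundles $\theta$ on these curves with an isomorphism $\theta^2\cong\omega$, which we call \emph{roots}, form a stack
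\[
\rho:\cS_{g,n}\to\M_{g,n}(2),
\]
and $\rho$ is a $\mu_2$-gerbe followed by a finite \'etale cover of degree $2^{2g}$.

For a proper \'etale map $\rho$ of constant degree, put $\Av=\rho_*/\deg\rho$. This averaging operator commutes with base change, is compatible with composition, and satisfies $\Av\rho^*=\mathrm{id}$.

Let $P=p_1+\dots+p_n$ and $W=\theta\otimes\omega(P)$. The square of $\theta(P)$ is $\omega(2P)$, which has positive degree on every component. Hence $H^1(W)=H^0(\theta^{-1}(-P))^\vee=0$. The spaces $H^0(W)$ therefore form a vector bundle $\cV_{g,n}$ on $\cS_{g,n}$, of rank $2g-2+n$ by Riemann--Roch on a smooth curve.

\begin{definition}\label{def}
$\Theta_{g,n}=2^{3g-2+n}\Av c_{2g-2+n}(\cV_{g,n})$.
\end{definition}

Axiom (i) is immediate. The next three lemmas give the others.

\begin{lemma}
The classes of Definition~\ref{def} satisfy {\rm(ii)}.
\end{lemma}

\begin{proof}
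Pull back $\M_{g,n}(2)$ and $\cS_{g,n}$ along a gluing map and take the reduced stacks. Normalise the universal curve at the distinguished node, and forget the stack structure at the two preimages $p_\pm$. Call the result $\tilde\cC$. The invariant sections of $\theta$ and $W$ define line bundles $\tilde\theta$ and $\tilde W=\tilde\theta\otimes\omega_{\tilde\cC}(P+p_++p_-)$ on $\tilde\cC$.

Suppose that the stabiliser of the node acts trivially on $\theta$. Then $\tilde\theta^2=\omega_{\tilde\cC}(p_++p_-)$, and as above
\[
H^1(\tilde W(-p_+-p_-))=H^0(\tilde\theta^{-1}(-P))^\vee=0.
\]
So $\cV_{g,n}$ surjects onto the fibre of $W$ at the node. The residue trivialises the square of this line bundle. Hence the top Chern class of $\cV_{g,n}$ vanishes rationally on these components.

Suppose that the stabiliser acts by $-1$. Then invariant sections vanish at the node. It follows that $\tilde\theta^2=\omega_{\tilde\cC}$ and $H^0(W)=H^0(\tilde W)$. So on these components $\cV_{g,n}$ is the pull-back of $\cV_{g-1,n+2}$, or of $\cV_{h,|I|+1}\oplus\cV_{g-h,|J|+1}$.

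A root of this second kind is recovered from $\tilde\theta$ by one of two gluings, which differ by a sign. For $\phi_{h,I}$ the two are isomorphic, by the automorphism $-1$ on one side, and we obtain all $2^{2g}$ roots. For $\phi_{\irr}$ they are not isomorphic, and we obtain $2\cdot2^{2g-2}$ roots, which is half of the total. Thus $\Av c_{\rm top}(\cV)$ is multiplicative under $\phi_{h,I}$ and acquires a factor $\frac12$ under $\phi_{\irr}$. The exponent $3g-2+n$ is additive in the first case and drops by $1$ in the second, which proves (ii).
\end{proof}

The first case is an instance of the familiar Ramond vanishing; compare \cite{JKV,Nor}.

\begin{lemma}
The classes of Definition~\ref{def} satisfy {\rm(iii)}.
\end{lemma}

\begin{proof}
Over $\M_{g,n+1}(2)$, let $c:\cC\to\cC'$ be the contraction obtained by forgetting $p_{n+1}$, and keep the notation $P=p_1+\dots+p_n$. A rational bridge with node parameters $s,s'$ is contracted to the node of $[\{xy=ss'\}/\pm1]$; there $c$ is the small blow-up of the ideal $(x,s)$. The contracted rational tails sweep out a reduced divisor $T\subset\cC$. At the node of a tail carrying $p_i$ and $p_{n+1}$, we have $T=\{x=0\}$, where $x^2$ is a fibre coordinate on $\cC'$ centred at $p_i$. Consequently
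\[
\omega_{\cC}=c^*\omega_{\cC'}(2T),\qquad c^*\cO(P)=\cO(P+2T).
\]
So $\theta'\mapsto\theta=c^*\theta'(T)$ sends roots on $\cC'$ to roots on $\cC$. This map of \'etale covers is an isomorphism over smooth curves, hence everywhere. It identifies $\cS_{g,n+1}$ with the pull-back of $\cS_{g,n}$, and gives $W(-p_{n+1})=c^*W'(T)$.

The bundle $\cO(T)$ has degree $-\frac12$ on each tail and so has no cohomology there. Hence $Rc_*\cO(T)=Rc_*\cO=\cO$, and restriction to $p_{n+1}$ gives an exact sequence
\[
0\to\pi^*\cV_{g,n}\to\cV_{g,n+1}\to W|_{p_{n+1}}\to0.
\]
By the residue, the last term is $\theta|_{p_{n+1}}$, whose first Chern class is $\frac12\psi_{n+1}$. Take top Chern classes and average.
\end{proof}

\begin{lemma}
Definition~\ref{def} gives $\Theta_{1,1}=3\psi_1$, so {\rm(iv)} holds.
\end{lemma}

\begin{proof}
On each fibre over $\M_{1,1}(2)$ the bundle $\omega$ is trivial, and exactly one of the four roots is trivial. For this root $H^0(W)=H^0(\theta\otimes\omega)$, so evaluation gives $\cV_{1,1}\cong(\theta\otimes\omega)|_{p_1}$. For the other three $H^0(\theta\otimes\omega)=0$, so the residue gives $\cV_{1,1}\cong\theta|_{p_1}$. Therefore
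\[
\Theta_{1,1}=4\cdot\tfrac14\left(\tfrac32+3\cdot\tfrac12\right)\psi_1=3\psi_1.\qedhere
\]
\end{proof}

\section{Uniqueness}\label{uniqueness}

From now on $\Theta_{g,n}$ is any solution of (i)--(iv). Since $\psi_{n+1}\psi_i=\psi_{n+1}\pi^*\psi_i$ for $i\le n$, axiom (iii) gives
\begin{equation}\label{forget}
\Theta_{g,n+m}\prod_{i=1}^n\psi_i^{k_i}
=\psi_{n+1}\cdots\psi_{n+m}\cdot\pi^*\Big(\Theta_{g,n}\prod_{i=1}^n\psi_i^{k_i}\Big).
\end{equation}

\begin{proof}[Proof of {\rm(I)--(III)}]
The class $\psi_2$ vanishes on the divisor $\M_{1,1}\times\M_{0,3}$ of $\M_{1,2}$. So $\Theta_{1,1}\otimes\Theta_{0,3}=0$ by (ii) and (iii). By (iv) we get $\Theta_{0,3}=0$, and then $\Theta_{0,n}=0$ by \eqref{forget}.

As $\phi_{\irr}^*\Theta_{1,1}=0$, we have $\Theta_{1,1}=\lambda\psi_1$ with $\lambda\ne0$. Put
\[
a=\int_{\M_{1,1}}\Theta_{1,1}=\frac{\lambda}{24}.
\]
Then $\Theta_{1,n}=\lambda\psi_1\cdots\psi_n$ has integral $(n-1)!\,a\neq0$. For $g\geq2$, pulling back $\Theta_{g,n}$ by $\phi_{\irr}$ a total of $g-1$ times gives $\Theta_{1,2g-2+n}$, a non-zero class in $H^{4g-4+2n}$. With (i), this proves (I).

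Property (III) follows from the formula for $\Theta_{1,n}$, and from $\Theta_{g,n}=\psi_1\cdots\psi_n\,\pi^*\Theta_{g,0}$ for $g\geq2$. Finally, iterating (ii) gives $\phi_\Gamma^*\Theta_{g,n}=\bigotimes_v\Theta_{g(v),n(v)}$, which completes (II).
\end{proof}

\begin{proof}[Proof of {\rm(V)}]
Faber and Pandharipande \cite[Proposition 2]{FP} proved that, for $g\geq2$, every monomial of degree $g-1$ in the $\kappa$ classes on $\M_g$ is a sum of push-forwards of tautological classes under the gluing maps. Hence such push-forwards span $RH^{g-1}(\M_g)$.

We use induction on $g$, for all $n$ at once. For $g\leq1$ the classes themselves are determined by $\lambda$. For $g\geq2$,
\[
\int_{\M_{g,n}}\Theta_{g,n}\,\eta=\int_{\M_g}\Theta_{g,0}\cdot\pi_*(\psi_1\cdots\psi_n\,\eta),
\]
and $\pi_*(\psi_1\cdots\psi_n\eta)$ lies in $RH^{g-1}(\M_g)$. By (ii), the right side is a sum of products of tautological intersection numbers with $\Theta$ in genera below $g$.
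\end{proof}

\subsection{Pixton relations}

It remains to prove (IV). For $t(x)=\sum_{k\ge0}t_kx^k$, set
\[
F_g(t)=\sum_n\frac1{n!}\int_{\M_{g,n}}\Theta_{g,n}\,t(\psi_1)\cdots t(\psi_n),
\qquad q=1-t_0,\qquad \partial_k=\frac{\partial}{\partial t_k}.
\]
By (I), only monomials of degree $g-1$ in the $\psi_i$ contribute. By \eqref{forget}, adding a point with no $\psi$ class multiplies an integral by $2g-2+n$. Thus $F_1=-a\log q$. For $g\ge2$, the function $F_g$ is a linear combination of the monomials $t_{k_1}\cdots t_{k_m}q^{2-2g-m}$ with $k_i\geq1$ and $\sum k_i=g-1$. We name the first coefficients:
\[
F_2=b\,\frac{t_1}{q^3},\qquad
F_3=c_1\frac{t_2}{q^5}+c_2\frac{t_1^2}{q^6},\qquad
F_4=d_1\frac{t_3}{q^7}+d_2\frac{t_1t_2}{q^8}+d_3\frac{t_1^3}{q^9}.
\]

Pixton's relations are built from the series
\begin{align*}
B_0(x)&=\sum_{m\ge0}\frac{(6m)!}{(2m)!\,(3m)!}\Big(\frac x{12}\Big)^m
=1+5x+\tfrac{385}2x^2+\tfrac{85085}6x^3+\cdots,\\
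B_1(x)&=\sum_{m\ge0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(2m)!\,(3m)!}\Big(\frac x{12}\Big)^m
=1-7x-\tfrac{455}2x^2-\tfrac{95095}6x^3-\cdots
\end{align*}
and the symmetric power series
\begin{align*}
E_+(x,y)&=\frac{2-B_0(x)B_1(y)-B_1(x)B_0(y)}{2(x+y)}\\
&=1+\tfrac{35}2(x+y)+\tfrac{5005}6(x^2+y^2)+\tfrac{1225}3xy+\cdots,\\
E_-(x,y)&=\frac{B_0(x)B_1(y)-B_1(x)B_0(y)}{2(x-y)}\\
&=6+210(x+y)+15015(x^2+y^2)+14910xy+\cdots.
\end{align*}

\begin{theorem}[{\cite[Theorem 1]{PPZ}}]\label{pixton}
Let $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$ and $3d>g-1+\sum\epsilon_i$. Then the component in $H^{2d}(\M_{g,n},\Q)$ of
\[
\sum_{\Gamma}\sum_{\zeta}\frac{1}{|\Aut\Gamma|}(\phi_\Gamma)_*
\Big(\prod_v\zeta_v^{g(v)-1}\kappa_v\prod_{i=1}^n\zeta_i^{\epsilon_i}B_{\epsilon_i}(\zeta_i\psi_i)
\prod_{e}E_{\zeta'\zeta''}(\zeta'\psi',\zeta''\psi'')\Big)
\]
is zero. Here $\Gamma$ runs over the stable graphs, and $\zeta$ over all assignments of signs $\pm1$ to the vertices. The sign at the leg $i$ is $\zeta_i$. The signs and cotangent classes at the two ends of an edge $e$ are $\zeta',\zeta''$ and $\psi',\psi''$. The vertex factor is
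\[
\kappa_v=\sum_{m\geq0}\frac1{m!}\,\pi_*\prod_{j=n(v)+1}^{n(v)+m}\psi_j\big(1-B_0(\zeta_v\psi_j)\big).
\]
\end{theorem}

This component is $2(-1/12)^d$ times the class in \cite{PPZ}. We have rescaled the variable, and written the extraction of a coefficient in the $\zeta_v$ as an average over signs.

Now take two sets of variables $t^+,t^-$. For $g\geq2$ define
\begin{equation}\label{graphsum}
\cF_g(t^+,t^-)=\sum_\Gamma\sum_\zeta\frac1{|\Aut\Gamma|}
\prod_e\widehat E_{\zeta'\zeta''}\prod_vF_{g(v)}(t^{\zeta_v}).
\end{equation}
The sum is over the connected graphs of genus $g$ with no legs and with all $g(v)\geq1$. The operator $\widehat E_\pm$ is obtained from $E_\pm$ by replacing $x^ky^l$ with $\partial_k$ applied at one end of $e$ and $\partial_l$ applied at the other.

\begin{lemma}\label{vanishing}
Give the variables $s_1,s_3,s_4$ the weights $1,3,4$, and substitute
\begin{equation}\label{subst}
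1-t^\pm(x)=e^{\pm s_3x}\big(B_0(x)\pm s_1B_1(x)\big)+s_4\,xB_1(x).
\end{equation}
Then $\cF_g$ has no terms of weight less than $2g-2$.
\end{lemma}

\begin{proof}
Suppose that $\sum(3k_i+\epsilon_i)<2g-2$. Then Theorem~\ref{pixton} applies with $d=g-1-\sum k_i$. Multiply the relation by $\Theta_{g,n}\prod\psi_i^{k_i}$ and integrate. By (ii), each term factors over the vertices. By (II), the surviving graphs are those of \eqref{graphsum} with legs attached.

By (I), only classes of degree $g(v)-1$ pair with $\Theta$ at $v$. So replacing each $\psi$ at $v$ by $\zeta_v\psi$, and each $\kappa_j$ by $\zeta_v^j\kappa_j$, absorbs the factor $\zeta_v^{g(v)-1}$. By \eqref{forget}, the integral at $v$ of a monomial $\prod\psi_j^{l_j}$ in the half-edges then equals $(\prod\partial_{l_j})F_{g(v)}$, evaluated at $t=1-B_0$. By the Leibniz rule, the sum over the positions of the leg $i$ is a directional derivative.

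The relation therefore says that, after the substitution
\[
1-t^\pm(x)=B_0(x)+\sum_{k,\epsilon}y_{k,\epsilon}\,(\pm1)^{k+\epsilon}x^kB_\epsilon(x),
\]
the coefficient of $\prod y_{k_i,\epsilon_i}$ in $\cF_g$ is zero. The substitution \eqref{subst} is of this form, with $y_{k,\epsilon}$ homogeneous of weight $3k+\epsilon$.
\end{proof}

We now put these equations in a form suited to calculation. Let
\[
w=\frac{q_-}{q_+},\qquad z=\frac1w,\qquad u_k=\frac{t_k^+}{q_+},\qquad \bar u_k=\frac{t_k^-}{q_-}\qquad(k\geq1).
\]
In each graph choose a \emph{base vertex} of largest genus. Break ties by the largest number of neighbours, and then by the largest valence. The terms of \eqref{graphsum} with sign $+$ at the base vertex add up to $q_+^{2-2g}\Phi_g$, where $\Phi_g$ is a polynomial in $z$, $u_k$, $\bar u_k$. Hence
\begin{equation}\label{halves}
\cF_g=(q_+q_-)^{1-g}\Big(w^{g-1}\Phi_g+\overline{w^{g-1}\Phi_g}\Big),
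\end{equation}
where the bar exchanges $u_k\leftrightarrow\bar u_k$ and $w\leftrightarrow z$.

On the line $s_3=s_4=0$ we have $w=(1-s_1)/(1+s_1)$ and
\begin{equation}\label{line}
u_1=1-6w,\quad u_2=\tfrac{35}2(1-12w),\quad u_3=\tfrac{5005}6(1-18w),\quad\bar u_1=1-6z.
\end{equation}
With $g$ fixed, restrict a polynomial $f$ in $z,u_k,\bar u_k$ to this line and define
\[
[f]_j=\Big(w\frac{d}{dw}\Big)^j\big(w^{g-1}f\big)\Big|_{w=1}.
\]
In other words, expand $f$ in powers of $w$ and replace $w^k$ by $(g-1+k)^j$. Let $K$ be the derivation with
\[
Kz=0,\qquad Ku_1=-1,\quad Ku_{k+1}=u_k,\qquad K\bar u_1=1,\quad K\bar u_{k+1}=-\bar u_k,
\]
and let $K'=\partial_{u_1}+\partial_{\bar u_1}-7\partial_{u_2}-\frac{455}2\partial_{u_3}$.

\begin{proposition}\label{equations}
If $3i+j$ is even and less than $2g-2$, then $[K^i\Phi_g]_j=0$. Also $[K'\Phi_4]_0=0$.
\end{proposition}

\begin{proof}
For $s_4=0$, the derivative $\partial/\partial s_3$ acts as $K$ and kills $q_\pm$. It anticommutes with the bar. Put $H=w^{g-1}K^i\Phi_g$, restricted to the line \eqref{line}. By Lemma~\ref{vanishing} and \eqref{halves}, the function $H(w)+(-1)^iH(1/w)$ vanishes at $w=1$ to order at least $2g-2-3i$. Applying $(w\,d/dw)^j$ at $w=1$ gives $(1+(-1)^{i+j})[K^i\Phi_g]_j=0$.

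The polynomial $\Phi_4$ involves only $z,u_1,u_2,u_3,\bar u_1$. At the origin $\partial/\partial s_4$ acts on these as $-K'$, and the two terms of \eqref{halves} contribute equally. Since $4<6$, Lemma~\ref{vanishing} gives the last claim.
\end{proof}

\subsection{Rigidity}

We first list the terms of $\Phi_g$. We may set $q_+=1$ after differentiating. A genus $1$ vertex of valence $r$ then contributes $(r-1)!\,a$ if its sign is $+$, and $(r-1)!\,az^r$ if its sign is $-$. An edge between two such vertices contributes $1$ if the signs agree, and $6$ otherwise.

Let $G_m$ be the contribution of the graphs with $m$ edges and all vertices of genus $1$. Writing $e_r=1+(6z)^r$, and giving one summand for each graph, we have
\begin{align*}
G_1={}&\tfrac12a+\tfrac12a^2e_1,\\
G_2={}&\tfrac34a+a^2\big(e_1+\tfrac14e_2\big)+\tfrac12a^3e_1^2,\\
G_3={}&\tfrac52a+a^2\big(3e_1+\tfrac12(1+6z^3)+\tfrac32e_2+\tfrac13e_3\big)\\
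&+a^3\big(\tfrac32e_1^2+e_1(1+6z^3)+e_1e_2+\tfrac16(1+72z^2+36z^4)\big)\\
&+a^4\big(\tfrac13e_1^3+\tfrac12e_1(e_1+36z^2+6z^3)\big).
\end{align*}
The power of $a$ is the number of vertices. In $G_3$ the graphs appear in this order:
\begin{itemize}
\item three loops;
\item an edge with two loops at one end, an edge with a loop at each end, a double edge with a loop, a triple edge;
\item a path with a middle loop, a path with an end loop, a path with one edge doubled, a triangle;
\item a star, a path.
\end{itemize}

Next suppose that the base vertex has genus $h\geq2$ and that all other vertices have genus $1$. At the base vertex, a loop, an edge to a vertex of sign $+$ and an edge to a vertex of sign $-$ act on $F_h$ by
\begin{gather*}
L=\tfrac12\partial_0^2+\tfrac{35}2\partial_0\partial_1+\tfrac{5005}6\partial_0\partial_2+\tfrac{1225}6\partial_1^2+\cdots,\\
X=\partial_0+\tfrac{35}2\partial_1+\tfrac{5005}6\partial_2+\cdots,\qquad
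Y=6\partial_0+210\partial_1+15015\partial_2+\cdots
\end{gather*}
respectively. In the omitted terms the indices add up to at least $3$. The graphs of this kind with one edge contribute $D_1F_h$, and those with two edges contribute $D_2F_h$, where
\begin{align*}
D_1&=L+a(X+zY),\\
D_2&=\tfrac12D_1^2+\tfrac12a(X^2+z^2Y^2)+a(1+a+6az)X+az^2(z+az+6a)Y.
\end{align*}
Here $z$ is treated as a constant. The second term of $D_2$ is a double edge. The last two are an edge to a vertex which carries either a loop or an edge to a further vertex.

Up to genus $4$ there is just one other graph, an edge joining two vertices of genus $2$. It contributes $b^2C$, where
\[
C=\tfrac92u_1^2+\tfrac{105}2u_1+\tfrac{1225}6+z^3\big(27u_1\bar u_1+315(u_1+\bar u_1)+7455\big).
\]

\begin{proof}[Proof of {\rm(IV)}]
We must show that $a=\frac18$. We apply Proposition~\ref{equations} in each genus from $2$ to $5$.

\medskip\noindent$\mathbf{g=2}$. Here $\Phi_2=bu_1+G_1$, and $[\Phi_2]_0=0$ gives
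\begin{equation}\label{b}
b=\tfrac1{10}(a+7a^2).
\end{equation}

\medskip\noindent$\mathbf{g=3}$. Here $\Phi_3=F_3+D_1F_2+G_2$, that is,
\[
\Phi_3=c_1u_2+c_2u_1^2+b\big(6u_1+\tfrac{105}2\big)+ab\big(3e_1u_1+\tfrac{35}2+210z\big)+G_2.
\]
The equations $[\Phi_3]_0=[\Phi_3]_2=0$ read
\begin{align*}
\tfrac{385}2c_1-25c_2&=\tfrac{45}2b+\tfrac{245}2ab+\tfrac34a+\tfrac{65}4a^2+\tfrac{49}2a^3,\\
1820c_1-472c_2&=-90b-284ab+3a+11a^2+8a^3.
\end{align*}
Their solution is
\begin{equation}\label{c}
c_1=\frac{29a+424a^2+1052a^3}{840},\qquad c_2=\frac{35a+508a^2+1256a^3}{240}.
\end{equation}

\medskip\noindent$\mathbf{g=4}$. Here $\Phi_4=F_4+D_1F_3+D_2F_2+b^2C+G_3$. We use four equations in the three unknowns $d_1,d_2,d_3$:
\begin{equation}\label{four}
[\Phi_4]_0=[\Phi_4]_2=[K\Phi_4]_1=[K'\Phi_4]_0=0.
\end{equation}
Their coefficients are listed in Table~\ref{table}. The combination
\[
\Lambda_4(f)=-72[f]_0+2[f]_2+273[Kf]_1+1497[K'f]_0
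\]
eliminates the $d_i$ and leaves
\begin{multline*}
420(3+10a)(62c_2-283c_1)+100620b^2+(10530+155304a+209388a^2)\,b\\
-135a-10620a^2-28182a^3-20289a^4=0.
\end{multline*}
By \eqref{c} we have $420(62c_2-283c_1)=-306a-4878a^2-12582a^3$. Using \eqref{b} as well, the equation becomes
\begin{equation}\label{quartic}
\tfrac{1296}5\,a^2(8a-1)(24a+17)=0.
\end{equation}

\medskip\noindent$\mathbf{g=5}$. Since $a\neq0$, it remains to exclude $a=-\frac{17}{24}$. Consider
\[
\Lambda_5(f)=125[f]_3-3044[f]_1-49686[Kf]_0.
\]
Proposition~\ref{equations} gives $\Lambda_5(K\Phi_5)=0$. The polynomial $KF_5$ is a linear combination of $u_3$, $u_1u_2$ and $u_1^3$. The values of $([f]_3,[f]_1,[Kf]_0)$ on these are
\[
\tfrac{385}{6}(-28418,\,-1118,\,-3),\qquad
(233905,\ 6055,\ \tfrac{435}2),\qquad
(-52946,\,-950,\,-75),
\]
so $\Lambda_5$ kills all three. Hence $\Psi=\Phi_5-F_5$, which involves only $F_1,\dots,F_4$, satisfies
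\begin{equation}\label{five}
\Lambda_5(K\Psi)=0.
\end{equation}

Assume that $a=-\frac{17}{24}$. Then $b=\frac{17\cdot19}{1152}$, which suggests reducing modulo $19$. All congruences below are modulo $19$, between rational numbers with denominator prime to $19$. From \eqref{b} and \eqref{c},
\[
a\equiv8,\qquad b\equiv0,\qquad c_1\equiv5,\qquad c_2\equiv6.
\]
The first, third and fourth equations of \eqref{four} have $19$-integral coefficients, and reduce to
\[
\begin{pmatrix}9&3&8\\1&1&-6\\-9&4&-1\end{pmatrix}
\begin{pmatrix}d_1\\d_2\\d_3\end{pmatrix}\equiv
\begin{pmatrix}-1\\6\\0\end{pmatrix}.
\]
The determinant is $476\equiv1$. So the $d_i$ are $19$-integral, and $(d_1,d_2,d_3)\equiv(-3,0,8)$.

The coefficients of $E_\pm$ and the factors $1/|\Aut\Gamma|$ in genus $5$ are $19$-integral too. Thus every graph with a vertex of genus $2$ contributes $0$ modulo $19$. A graph with all vertices of genus $1$ contributes a polynomial in $z$, which $K$ kills. Each remaining graph in $\Psi$ has one vertex of genus $3$ or $4$, and all its other vertices have genus $1$. Therefore
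\[
K\Psi\equiv K(D_1F_4+D_2F_3).
\]
We expand this in Appendix~\ref{calc} and find
\begin{equation}\label{residues}
[K\Psi]_3\equiv14,\qquad [K\Psi]_1\equiv18,\qquad[K^2\Psi]_0\equiv8.
\end{equation}
Hence $\Lambda_5(K\Psi)\equiv11\cdot14-4\cdot18-8\equiv17$, which contradicts \eqref{five}. So $a=\frac18$ and $\lambda=3$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{genus3}
The proof of rigidity in \cite[\S3]{Nor} reports that a class on $\M_3$ with the required boundary values exists only if $\lambda(\lambda-3)(15\lambda+11)=0$. Together with \eqref{quartic}, this would make genus $5$ unnecessary. However, the dimensions given there imply that genus $3$ imposes no such condition. According to them, the restriction map
\[
RH^4(\M_3)\to RH^4(\M_{2,2})^{S_2}\oplus\big(RH^3(\M_{2,1})\otimes RH^1(\M_{1,1})\big)
\]
embeds a space of dimension $7$ in one of dimension $5+3$. Its image is therefore the hyperplane of pairs whose two members have the same integral over the common stratum $\M_{1,3}\times\M_{1,1}$. The pair $(\Theta_{2,2},\Theta_{2,1}\otimes\Theta_{1,1})$ lies in this hyperplane for every $\lambda$, since both integrals equal $2a^2$.
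\end{remark}

\appendix
\section{Calculations}\label{calc}

\noindent$\mathbf{g=4}$. Using $\partial_0q^{-m}=mq^{-m-1}$, we find at $q_+=1$ that
\begin{align*}
F_4={}&d_1u_3+d_2u_1u_2+d_3u_1^3,\\
D_1F_3={}&c_1\big(15u_2+\tfrac{25025}6\big)+c_2\big(21u_1^2+210u_1+\tfrac{1225}3\big)\\
&+ac_1\big(5e_1u_2+\tfrac{5005}6(1+18z)\big)+ac_2\big(6e_1u_1^2+35(1+12z)u_1\big),\\
D_2F_2={}&b\,(45u_1+525)\\
&+ab\big((39+180z+216z^2+18z^3)u_1+385+2520z+3780z^2+210z^3\big)\\
&+a^2b\big((9+90z+324z^2+18z^3)u_1+70+1050z+5040z^2+210z^3\big),\\
G_3={}&\tfrac52a+a^2\big(\tfrac{16}3+18z+54z^2+75z^3\big)\\
&+a^3\big(\tfrac{11}3+30z+102z^2+222z^3+42z^4\big)\\
&+a^4\big(\tfrac56+12z+72z^2+183z^3+18z^4\big).
\end{align*}
In each row of Table~\ref{table}, $f$ is the coefficient in $\Phi_4$ of the monomial on the left. The entries come from substituting \eqref{line} and replacing $w^k$ by $(3+k)^j$.

\begin{table}[ht]
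\centering
$\begin{array}{c rrrr r}
\toprule
&[f]_0&[f]_2&[Kf]_1&[K'f]_0&\Lambda_4(f)\\
\midrule
d_1&-85085/6&-465465/2&-1575/2&-455/2&0\\
d_2&1925/2&53235/2&1845/2&-315/2&0\\
d_3&-125&-5355&-405&75&0\\
\midrule
c_1&3850/3&-10500&-315&-105&-356580\\
c_2&-350/3&462&252&0&78120\\
ac_1&27335/3&-3045&-585&-245&-1188600\\
ac_2&-1225&-2751&459&35&260400\\
\midrule
b^2&30205/6&-7215/2&-585/2&735/2&100620\\
b&300&810&-135&45&10530\\
ab&4630&-144&-693&453&155304\\
a^2b&4165&-2973&-531&441&209388\\
\midrule
a&5/2&45/2&0&0&-135\\
a^2&457/3&174&0&0&-10620\\
a^3&1199/3&297&0&0&-28182\\
a^4&1715/6&291/2&0&0&-20289\\
\bottomrule
\end{array}$
\medskip
\caption{The equations in genus $4$.}\label{table}
\end{table}

As a check on the table, at $a=\frac18$ all four equations \eqref{four} are satisfied by
\[
(b,c_1,c_2,d_1,d_2,d_3)=2^{-15}(768,\ 480,\ 2016,\ 525,\ 8625,\ 19256).
\]
The first three values are $\frac3{128}$, $\frac{15}{1024}$ and $\frac{63}{1024}$, in agreement with \cite{Nor}.

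\medskip\noindent$\mathbf{g=5}$. We prove \eqref{residues}. Modulo $19$ we have $a\equiv8$ and
\[
F_3\equiv5t_2q^{-5}+6t_1^2q^{-6},\qquad F_4\equiv-3t_3q^{-7}+8t_1^3q^{-9}.
\]
Polynomials in $z$ alone may be discarded, because $K$ kills them. So we may drop from $D_1$ and $D_2$ every term containing a $\partial_k$ with $k\geq2$, and from $D_2$ every term containing $\partial_1^2$. What remains is
\begin{align*}
D_1\equiv{}&\tfrac12\partial_0^2+(8+10z)\partial_0+(8\partial_0+7+8z)\partial_1+11\partial_1^2,\\
D_2\equiv{}&\tfrac18\partial_0^4+(4+5z)\partial_0^3+(17+4z+4z^2)\partial_0^2+(15+4z+5z^2+14z^3)\partial_0\\
&+\big(4\partial_0^3+(1+8z)\partial_0^2+(6+z+14z^2)\partial_0+6+13z+4z^2+15z^3\big)\partial_1.
\end{align*}
Up to polynomials in $z$, this gives
\begin{align*}
D_1F_4\equiv{}&(14+18z)u_3+(5+17z)u_1^3+(15+2z)u_1^2+15u_1,\\
D_2F_3\equiv{}&(5+3z+3z^2+8z^3)u_2+(13+3z+10z^2+10z^3)u_1^2\\
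&+(17+4z+11z^2+9z^3)u_1.
\end{align*}
Applying $K$ to the sum, once and then twice, we obtain
\begin{align*}
K\Psi\equiv{}&(14+18z)u_2+(4+6z)u_1^2+(6+12z+2z^2+7z^3)u_1\\
&+6+15z+8z^2+10z^3,\\
K^2\Psi\equiv{}&(6+6z)u_1-(6+12z+2z^2+7z^3).
\end{align*}
Thus $[K^2\Psi]_0\equiv-60-27\equiv8$. Substituting $u_1=1-6w$ and $u_2\equiv8-w$ gives
\[
w^4K\Psi\equiv17w+6w^2+13w^3+4w^4+4w^5+11w^6.
\]
Hence $[K\Psi]_1\equiv170\equiv18$ and $[K\Psi]_3\equiv3548\equiv14$.

\end{document}
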